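# Maximally recoverable grid codes with field-size exponent independent of the number of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q(m,n,h)$ be the least field size of a maximally recoverable code on an $m\times n$ grid with one parity check per row, one per column, and $h$ global checks. For fixed $m$ and $h$, Brakensiek, Dhar and Gopi proved $q=O(n^{m+h-2})$, and $q=\Omega(n^{h-1})$ when $m$ is large. We remove $m$ from the exponent by proving $q\le n^{4h-5+o(1)}$ for $h\ge3$ and $q\le n^{2+o(1)}$ for $h=2$. We also raise the lower bound to $\Omega(n^h)$ for $m>h^2$. In that range the exponent is therefore $\Theta(h)$, and it is exactly $2$ when $h=2$. For square grids and fixed $h\ge2$, we improve the upper bound from $n^{O(n)}$ to $2^{O(n)}$, which is optimal up to the constant in the exponent.

## 1. Introduction

A *circulation* is a matrix whose row sums and column sums all vanish. A map $c:[m]\times[n]\to\mathbb F_q^h$ defines a *grid code*. Its codewords are the circulations $f\in\mathbb F_q^{m\times n}$ with
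$$c(f):=\sum_{i,j}f_{ij}\,c(i,j)=0 .$$

View a set $E$ of cells as a bipartite graph on rows and columns. Let $\beta(E)$ be its cycle rank, that is, edges minus vertices plus components. Write $\beta(f)$ for the cycle rank of the support of $f$.

An erasure pattern $E$ is correctable by some grid code if and only if $\beta(E)\le h$ [GHK+, HPYW]. So a code is *maximally recoverable* (MR) if and only if it has no nonzero codeword $f$ with $\beta(f)\le h$. Let $q(m,n,h)$ be the least field size of an MR code. In [BDG] this quantity is written $q(m,n,1,1,h)$. We assume $m\ge2$ throughout.

### Previous results

**Fixed $m$ and $h$.** Brakensiek, Dhar and Gopi [BDG] proved
$$q(m,n,h)=O_{m,h}(n^{m+h-2}),\qquad q(3,n,1)\le n\,2^{O(\sqrt{\log n})}.$$
Their lower bounds are:

- $n$ for $h=1$;
- $n-2$ for $h=2$ and $m\ge4$;
- $\Omega_h(n^{h-1})$ for $h\ge3$ and $m\ge(h-1)^2$.

They asked for the correct exponent of $n$. For $h\ge2$ we know of no later improvement.

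The case $h=1$ is closely tied to the rainbow-cycle-free constructions of perfect hash families by Shangguan and Ge [SG] and by Wei, Zhang and Ge [WZG]. The solution-free sets of [WZG] translate into $q(m,n,1)\le n^{1+o(1)}$, so we regard that estimate as known. We do not use it.

**Square grids.** Kane, Lovett and Rao [KLR] proved $q(n,n,1)=2^{\Theta(n)}$; see also [CoJ]. For fixed $h\ge2$, the known lower bound is $2^{\Omega(n)}$ [KLR, BDG] and the known upper bound is $n^{O(n)}$ [GHJY, GHK+]. Improving this upper bound is posed as a major question in the appendix of [BDG].

### New results

Put $\theta(1)=1$, $\theta(2)=2$, and $\theta(h)=4h-5$ for $h\ge3$.

**Theorem 1.** For all fixed $m$ and $h$, we have $q(m,n,h)\le n^{\theta(h)+o(1)}$.

**Theorem 2.** If $m\ge h^2+1$, then
$$q(m,n,h)\ge\frac1{h+1}\left\lfloor\frac n{h(h+1)}\right\rfloor^h .$$

In particular,
$$q(m,n,2)=n^{2+o(1)}\qquad\text{for every fixed }m\ge5,$$
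where the previous bounds were $\Omega(n)$ and $O(n^m)$. For every $h$ and every $m>h^2$, the two theorems determine the exponent within a factor of $4$.

**Theorem 3.** If $n=2^s$ and $1\le h\le n$, then
$$\log_2q(n,n,h)\le2n\lceil\log_2h\rceil+4n+h(s^2+16s).$$
Hence $q(n,n,h)=2^{\Theta(n)}$ for every fixed $h$.

We also extend the three-row bound of [BDG] to any number of rows.

**Theorem 4.** For every fixed $m$, we have $q(m,n,1)\le n\,2^{O_m(\sqrt{\log n})}$.

Theorem 1 improves the exponent $m+h-2$ when $h=2$ and $m\ge3$, and when $h\ge3$ and $m\ge3h-2$. It is an asymptotic result, and its $o(1)$ term decays very slowly. The exact exponent for $h\ge3$ remains open.

### Outline of the proof of Theorem 1

Over a fixed large prime field, the forbidden circulations have only finitely many coefficient patterns. Section 3 builds, for each pattern separately, a small labeling that detects it at a cost linear in $h$. Section 4 superposes all these labelings, so that we pay the maximum of their costs rather than the sum. For $h\ge3$, a random labeling then removes the few circulations that are left.

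## 2. Preliminaries

Over any field, the circulations supported in $E$ form a space of dimension $\beta(E)$. Let $\deg_f(i)$, the *degree* of row $i$, be the number of nonzero entries of $f$ in that row. Every nonzero row or column of a circulation has at least two nonzero entries. We use four elementary facts, in which $f$ is a nonzero circulation.

**(F1)** If $E_1,\dots,E_s$ are disjoint subsets of $E$, then $\sum_l\beta(E_l)\le\beta(E)$. This holds because the corresponding spaces of circulations form a direct sum.

**(F2)** Summing over the nonzero rows, $\sum_i(\deg_f(i)-2)\le2\beta(f)-2$. Indeed, the sum of $\deg-2$ over all vertices of the support graph equals $2(\beta(f)-\#\text{components})$, and every term is nonnegative. The same bound holds for columns.

**(F3)** If $f$ has $r$ nonzero rows and $k$ nonzero columns, then $k\le r+\beta(f)-1$. This holds because the support has at least $2k$ edges.

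**(F4)** If $f$ has no zero column, then $\dim\{v:fv=0\}\le\beta(f)$. Indeed, $v\mapsto f\operatorname{diag}(v)$ embeds this kernel in the space of circulations supported in the support of $f$.

Let $p$ be prime. Call a labeling $\gamma:[m]\times X\to\mathbb F_p^D$ *$h$-good* if
$$\gamma(f):=\sum_{i,x}f_{ix}\gamma(i,x)\ne0$$
for every nonzero circulation $f$ over $\mathbb F_p$ with $\beta(f)\le h$. The next lemma is the standard Gabidulin reduction [GHJY, HPYW, BDG].

**Lemma 5.** If an $h$-good labeling into $\mathbb F_p^D$ exists with $|X|\ge n$, then $q(m,n,h)\le p^D$.

*Proof.* Keep $n$ of the columns. Identify $\mathbb F_p^D$ with $\mathbb F_q$, where $q=p^D$, and put $c=(\gamma,\gamma^p,\dots,\gamma^{p^{h-1}})$.

Let $\beta(E)=b\le h$. A basis $f_1,\dots,f_b$ of the $\mathbb F_p$-circulations supported in $E$ is also a basis of the $\mathbb F_q$-circulations supported there. Since $\gamma$ is $h$-good, the elements $\gamma(f_l)$ are linearly independent over $\mathbb F_p$. The vectors $c(f_l)$ are the columns of their Moore matrix, so they are linearly independent over $\mathbb F_q$. Thus no nonzero codeword is supported in $E$. ∎

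## 3. Detecting one coefficient pattern

Fix $m$ and $h$, and put $\kappa=m+h-1$. A *type* is a circulation $F\in\mathbb F_p^{m\times k}$, with $k\ge1$, that has no zero column and satisfies $\beta(F)\le h$. By (F3), $k\le\kappa$. So there are finitely many types for each $p$.

For $a\in[N]^k$, let $a_*F\in\mathbb F_p^{m\times N}$ be the matrix whose $u$-th column is the sum of the columns $j$ of $F$ with $a_j=u$. The entries of $a$ need not be distinct. A *detector* for $F$ is a labeling $g:[m]\times[N]\to\mathbb F_p^D$ such that
$$g(a_*F)=0\ \Longrightarrow\ a_*F=0\qquad\text{for all }a\in[N]^k .$$

Put $\eta(1)=1$, $\eta(2)=2$, and $\eta(h)=3h-3$ for $h\ge3$.

**Proposition 6.** Fix an even integer $d\ge4$. Let $p$ be a prime that is sufficiently large in terms of $m,h,d$, and let $N=p^{d-3}$. Then every type has a detector with $D=\eta(h)d$.

We prove this in the rest of the section. Fix a type $F$, and let $W\subseteq\mathbb F_p^k$ be its row space.

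### 3.1 Tests

Let $w=\lambda^{\mathsf T}F\in W$ and $\phi:[N]\to\mathbb F_p^{D'}$. The labeling $g(i,u)=\lambda_i\phi(u)$ satisfies $g(a_*F)=\sum_jw_j\phi(a_j)$. We call the equation
$$\sum_jw_j\phi(a_j)=0$$
a *test* of *cost* $D'/d$. Labelings can be concatenated and padded with zeros. So it suffices to find tests of total cost at most $\eta(h)$ that together force $a_*F=0$.

We choose the tests one after another. At any stage, let $Z$ be the span of the vectors $\mathbf e_j-\mathbf e_{j'}$ for which the earlier tests force $a_j=a_{j'}$. Call the vectors in $W+Z$ *available*. Any available vector may be used as the coefficient vector of a new test, because its $Z$-part contributes zero whenever $a$ passes the earlier tests.

We use three kinds of maps $\phi$.

**Sphere tests** (Behrend [Beh]). For $b\in\{1,2\}$, let $L_b=\lfloor p^{1/b}/(3\kappa)\rfloor$. The squared norm takes at most $bdL_b^2$ values on $\{0,\dots,L_b-1\}^{bd}$. Hence some sphere contains at least
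$$L_b^{bd-2}/(bd)=\Omega_{\kappa,d}(p^{d-2/b})$$
of these points, which is at least $N$ for large $p$. Let $\phi_b$ map $[N]$ injectively to such points. A test using $\phi_b$ modulo $p$ has cost $b$.

Suppose that $w\in\mathbb Z^k$ has sum zero and that its positive entries sum to at most $3\kappa p^{1-1/b}$. Then every coordinate of $\sum_jw_j\phi_b(a_j)$ has absolute value less than $p$. So if this vector vanishes modulo $p$, it vanishes over $\mathbb Z$.

We combine this with strict convexity: if a point of a sphere is a convex combination, with positive weights, of points of the same sphere, then all those points equal it.

**Cap tests.** Let $Q=p^{d/2}$, and let $\xi\in\mathbb F_Q$ be a nonsquare. The classical elliptic paraboloid
$$\{(u,v,u^2-\xi v^2):u,v\in\mathbb F_Q\}\subseteq\mathbb F_Q^3$$
has $p^d$ points, no three of them collinear. Let $\psi$ map $[N]$ injectively into it. If $w_1,w_2,w_3\in\mathbb F_p$ are nonzero and sum to zero, then $\sum_lw_l\psi(u_l)=0$ forces $u_1=u_2=u_3$. This test has cost $3/2$.

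**Moment tests.** Identify $[N]$ with a subset of $\mathbb F_{p^d}$. Suppose that $w_1,\dots,w_s\in\mathbb F_p$ sum to zero and
$$\sum_{l=1}^sw_l\,(u_l,u_l^2,\dots,u_l^{s-1})=0 .$$
By the Vandermonde determinant, the $w_l$ then sum to zero on every level set of $l\mapsto u_l$. This test has cost $s-1$.

### 3.2 The general detector

For a partition $\mathcal P$ of $[k]$ into *classes*, let $F^{\mathcal P}$ be the circulation obtained from $F$ by adding up the columns in each class.

**Step 1: merging classes.** Start with the partition into singletons. We maintain the invariant that $\mathbf e_j-\mathbf e_{j'}$ is available whenever $j$ and $j'$ lie in the same class. The invariant implies:

> $(\star)$ A vector is available if its vector of class sums lies in the row space of $F^{\mathcal P}$.

Indeed, such a vector differs from an element of $W$ by a vector whose class sums are zero.

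While $F^{\mathcal P}$ has a row of degree $2$ or $3$, choose one, preferring degree $2$, and merge the classes in its support.

- If the degree is $2$, the two entries are opposite. By $(\star)$, the vector $\mathbf e_j-\mathbf e_{j'}$ is already available when $j$ and $j'$ lie in these two classes. No test is needed.
- If the degree is $3$, place the three entries on one representative from each of the three classes. This vector is available by $(\star)$. Apply a cap test to it. The test forces $a$ to agree on the three representatives, so the invariant is preserved.

The chosen row becomes zero and stays zero, so no row is used twice. Let $t$ be the number of triple merges. Step 1 costs $3t/2$.

From now on $\mathcal P$ is the final partition and $\bar F=F^{\mathcal P}$. Every nonzero row of $\bar F$ has degree at least $4$. Choose a representative $j_C$ of each class $C$, and put $\bar a_C=a_{j_C}$.

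Call a class *null* if its column in $\bar F$ is zero, and let $\nu$ be the number of null classes. Ignoring isolated vertices, suppose the support graph of $\bar F$ has $\bar k$ column vertices and $\bar c$ components.

**Step 2: forcing $\bar a_*\bar F=0$.** Consider one component of this graph. Choose a linear combination $w$ of its rows with the following property: for every set $S$ of its columns with $\bar F\mathbf 1_S\ne0$, we have $w\cdot\mathbf 1_S\ne0$. A uniformly random combination fails for a given $S$ with probability $1/p$, so $w$ exists once $p>2^\kappa$.

Place the entries of $w$ on the representatives of the component's classes. This vector is available by $(\star)$. Apply a moment test to it. By the choice of $w$, the test forces $\bar F\mathbf 1_S=0$ for every level set $S$ of $\bar a$ within the component.

Doing this for every component forces $\bar a_*\bar F=0$. Step 2 costs $\bar k-\bar c$.

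**Step 3: forcing $a$ to be constant on each class.** Let
$$\mathcal Z=\{S\subseteq\mathcal P:\bar F\mathbf 1_S=0\}.$$
Choose $S_1,\dots,S_\rho\in\mathcal Z$ whose indicator vectors form a basis of the $\mathbb Q$-span of $\{\mathbf 1_S:S\in\mathcal Z\}$. Their minors have absolute value at most $\kappa!$, so they remain independent modulo $p$ once $p>\kappa!$. Applying (F4) to the non-null columns gives
$$\rho\le\dim\ker\bar F\le\nu+\beta(\bar F).$$

For each class $C$, define
$$\delta_C=\sum_{j\in C}\bigl(\phi_1(a_j)-\phi_1(\bar a_C)\bigr)\in\mathbb Z^d .$$
Impose the $\rho$ sphere tests
$$\sum_{C\in S_l}\delta_C\equiv0\pmod p,\qquad l=1,\dots,\rho .$$
Their coefficient vectors have zero class sums, so they are available. In each of them the positive coefficients sum to at most $\kappa$, so the equations hold over $\mathbb Z$. By linearity over $\mathbb Q$, we get $\sum_{C\in S}\delta_C=0$ for every $S\in\mathcal Z$.

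By Step 2, every nonempty level set $S=\{C:\bar a_C=u\}$ belongs to $\mathcal Z$. For this $S$, the equation says that $\phi_1(u)$ is the average of the points $\phi_1(a_j)$ over $j\in\bigcup_{C\in S}C$. Strict convexity gives $a_j=u$ for all these $j$.

Thus $a$ is constant on each class, and $a_*F=\bar a_*\bar F=0$. The three steps together form a detector.

### 3.3 The cost

The total cost is at most $\frac32t+\bar k-\bar c+\nu+\beta(\bar F)$. By the definition of cycle rank, this equals the left side of
$$\frac32t+\nu+\sum_i\bigl(\deg_{\bar F}(i)-1\bigr)\ \le\ \frac32t+\nu+\frac32\sum_i\bigl(\deg_{\bar F}(i)-2\bigr).\tag{1}$$
Both sums run over the nonzero rows of $\bar F$. The inequality holds because those rows have degree at least $4$.

Split the columns of $F$ into *blocks*. Each null class is a block, and the union of all non-null classes, if nonempty, is one further block. The restriction $F_B$ of $F$ to a block $B$ is a nonzero circulation. Put $\beta_B=\beta(F_B)\ge1$. By (F1), $\sum_B\beta_B\le h$.

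Each triple merge takes place inside one block $B$ and uses a row that has degree at least $3$ in $F_B$. Let $t_B$ be the number of these merges.

- For a null block, (F2) gives $t_B\le2\beta_B-2$. Its contribution to (1) is $\frac32t_B+1\le3\beta_B-2$.
- For the non-null block, the rows used in merges are zero in $\bar F$, and $\deg_{\bar F}(i)\le\deg_{F_B}(i)$ for every $i$. So (F2) gives $t_B+\sum_i(\deg_{\bar F}(i)-2)\le2\beta_B-2$. Its contribution to (1) is at most $3\beta_B-3$.

If $h=1$, there is only one block and the cost is at most $1$.

Now let $h\ge2$. The bounds above give cost at most $3h-3$, except possibly when there is a single block, it is null, and $t=2h-2$. We show that this case does not occur.

If $t=2h-2$, then by (F2) every row of $F$ of degree at least $3$ is used in a triple merge. The rows of $F$ of degree $2$ become zero before the first triple merge, because pair merges are preferred. So just before the last triple merge, $F^{\mathcal P}$ has exactly one nonzero row. This is impossible for a circulation.

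This proves Proposition 6 for $h\ne2$.

### 3.4 Cost two when $h=2$

Perform only the pair merges, until none is possible. If the result is $F^{\mathcal P}=0$, there are at most two classes by (F1), and Step 3 alone gives a detector of cost at most $2$.

Otherwise $F^{\mathcal P}$ has at least two nonzero rows, each of degree at least $3$. Let $B$ be the union of its non-null classes, and apply (F2) to $F_B$. It shows that $\beta(F_B)=2$ and that $F^{\mathcal P}$ has exactly two nonzero rows, both of degree $3$. By (F1), there are no null classes. The two rows are negatives of each other. Hence there are exactly three classes $C_1,C_2,C_3$, and the row space of $F^{\mathcal P}$ is spanned by a vector $(w_1,w_2,w_3)$ whose entries are nonzero and sum to zero.

By Thue's lemma, there are integers $u,v$ with $0<|u|,|v|<\sqrt p$ and $v\equiv(w_2/w_1)u\pmod p$. Then $(u,v,-u-v)$ is a nonzero multiple of $(w_1,w_2,w_3)$ modulo $p$, so its three entries are nonzero. After reordering the classes and possibly changing the sign, this integer vector has the form
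$$(y_1,y_2,-y_1-y_2),\qquad y_1,y_2>0,\quad y_1+y_2\le2\sqrt p .$$

Define $\tilde w\in\mathbb Z^k$ as follows.

- On $C_1$ and $C_2$, use positive entries with sums $\kappa y_1$ and $\kappa y_2$ respectively. This is possible because $|C_1|,|C_2|\le\kappa$.
- On $C_3$, make every entry but one equal to $1$. Choose the remaining entry so that $\sum_j\tilde w_j=0$.

The class sums are $\kappa(y_1,y_2,-y_1-y_2)$, so $\tilde w$ is available modulo $p$ by $(\star)$. Exactly one entry of $\tilde w$ is negative. All the others are positive, and they sum to at most $2\kappa\sqrt p+\kappa\le3\kappa\sqrt p$.

The sphere test with $\tilde w$ and $\phi_2$ therefore forces $a$ to be constant, and then $a_*F=0$. This test costs $2$, which completes the proof of Proposition 6. ∎

## 4. Superposition and the proof of Theorem 1

Fix $d,p,N$ as in Proposition 6, with $p\ge h^{2h}$. List the types as $F^1,\dots,F^R$. Let $g_1,\dots,g_R$ be their detectors, each with values in $\mathbb F_p^D$, where $D=\eta(h)d$. None of these objects depends on $n$.

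### 4.1 Superposing the detectors

For an integer $T$, put
$$\Omega=\{0,\dots,T-1\}^R,\qquad X=[N]^\Omega .$$
The columns of our grid are the strings $x=(x_\omega)_{\omega\in\Omega}\in X$. The labels are polynomials in $z_1,\dots,z_R$ with coefficients in $\mathbb F_p^D$:
$$\gamma_1(i,x)=\sum_{\tau=1}^R\sum_{\omega\in\Omega}g_\tau(i,x_\omega)\,z_\tau z^\omega,\qquad z^\omega=z_1^{\omega_1}\cdots z_R^{\omega_R}.$$
They have degree at most $T$ in each variable, so they lie in a space of dimension $D(T+1)^R$.

The use of a nearly shift-invariant box of monomials comes from interference alignment [CaJ]. The extreme-term argument below is in the spirit of zigzag decoding [GK].

For a circulation $f$ on $[m]\times X$ and $\omega\in\Omega$, define $f^\omega\in\mathbb F_p^{m\times N}$ by
$$f^\omega_{iu}=\sum_{x:\,x_\omega=u}f_{ix}.$$

**Lemma 7.** If $\beta(f)\le h$ and some $f^\omega$ is nonzero, then $\gamma_1(f)\ne0$.

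*Proof.* Let $x^1,\dots,x^k$ index the nonzero columns of $f$. These columns form a type, say $F^\tau$. For each $\omega$ we have $f^\omega=a_*F^\tau$ with $a=(x^1_\omega,\dots,x^k_\omega)$. Hence $g_\tau(f^\omega)\ne0$ whenever $f^\omega\ne0$.

Among all $\omega$ with $f^\omega\ne0$, choose one whose coordinate $\omega_\tau$ is largest. The coefficient of $z_\tau z^\omega$ in $\gamma_1(f)$ is
$$g_\tau(f^\omega)+\sum_{\sigma\ne\tau}g_\sigma\bigl(f^{\omega+\mathbf e_\tau-\mathbf e_\sigma}\bigr),$$
where terms with an index outside $\Omega$ are omitted. Each index $\omega+\mathbf e_\tau-\mathbf e_\sigma$ has $\tau$-th coordinate $\omega_\tau+1$, so every term of the sum vanishes by maximality. The coefficient is therefore $g_\tau(f^\omega)\ne0$. ∎

### 4.2 The remaining circulations

Call a nonzero circulation $f$ a *survivor* if $\beta(f)\le h$ and $f^\omega=0$ for every $\omega$.

**Lemma 8.** For $h\le2$ there are no survivors. For $h\ge3$ there are at most $M=R\,p^{|\Omega|}|X|^{h-1}$.

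*Proof.* Suppose that a row of $f$ has degree $2$ or $3$. The strings indexing its nonzero entries are distinct, so they do not all agree at some position $\omega$. At that position, one of them has a symbol shared by none of the others. Then $f^\omega\ne0$.

So every nonzero row of a survivor has degree at least $4$. By (F2), a survivor has at most $h-1$ nonzero rows. It also has at least two, so $h\ge3$. By (F3), it has $k\le2h-2$ nonzero columns, indexed by $x^1,\dots,x^k$.

Since $f^\omega=0$ and these columns are nonzero, no symbol occurs exactly once among $x^1_\omega,\dots,x^k_\omega$. Thus at most $h-1$ distinct symbols occur. For each $\omega$, this tuple therefore has at most
$$(h-1)^{2h-2}N^{h-1}\le pN^{h-1}$$
possible values. The type and these tuples determine $f$, which gives the bound. ∎

### 4.3 Completing the proof

If $h\le2$, Lemmas 7 and 8 show that $\gamma_1$ is $h$-good.

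Let $h\ge3$, and let $D'$ be the least integer with $p^{D'}\ge2M/|X|$. Choose $\gamma_2:[m]\times X\to\mathbb F_p^{D'}$ uniformly at random. Each survivor satisfies $\gamma_2(f)=0$ with probability $p^{-D'}$. Hence, for some choice of $\gamma_2$, at most $|X|/2$ survivors satisfy this equation.

For each of those survivors, delete one of its nonzero columns from $X$. At least $|X|/2$ columns remain, and on them the labeling $(\gamma_1,\gamma_2)$ is $h$-good. Since $\log_p|X|=(d-3)T^R$,
$$D'\le\bigl(1+(h-2)(d-3)\bigr)T^R+O(1)\le(h-2)dT^R+O(1),$$
where the $O(1)$ terms do not depend on $T$. Note that $\eta(h)+h-2=\theta(h)$ for $h\ge3$.

For every $h$, we now have an $h$-good labeling on at least $|X|/2$ columns whose dimension is at most $\theta(h)d(T+1)^R+O(1)$.

Given a large $n$, let $T$ be the least integer with $|X|\ge2n$. Then $\log_p(2n)>(d-3)(T-1)^R$, and $T\to\infty$ as $n\to\infty$. Since $R$ is fixed, Lemma 5 gives
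$$\limsup_{n\to\infty}\frac{\log q(m,n,h)}{\log n}\le\theta(h)\,\frac d{d-3}.$$
This holds for every even $d\ge4$. Letting $d\to\infty$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use an affine form of the random-hyperplane argument of Gopi, Guruswami and Yekhanin [GGY]. The proof in [BDG] applies the projective form to cycle sums, which must be pairwise non-proportional. We use path sums, which need only be distinct. This gains a factor of $n$.

Let $c$ define an MR code over $\mathbb F_q$. Put $u=\lfloor n/(h(h+1))\rfloor$. We may assume $u\ge1$.

Choose two distinct rows $r,r'$ and $h+1$ sequences of rows
$$r=i_{a,0},\ i_{a,1},\ \dots,\ i_{a,h}=r'\qquad(a=0,\dots,h),$$
such that all the interior rows are distinct from each other and from $r,r'$. This uses $2+(h+1)(h-1)=h^2+1$ rows. Choose also pairwise disjoint column sets $J_{a,l}$ of size $u$, for $0\le a\le h$ and $1\le l\le h$.

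For $\mathbf j\in\prod_lJ_{a,l}$, let $P_{a,\mathbf j}$ be the matrix with entries $+1$ at the cells $(i_{a,l-1},j_l)$, entries $-1$ at the cells $(i_{a,l},j_l)$, and zeros elsewhere. Its support is a path from $r$ to $r'$. Its column sums vanish. Its row sums are $1$ at $r$, $-1$ at $r'$, and $0$ elsewhere. Put
$$Y_a=\Bigl\{c(P_{a,\mathbf j}):\mathbf j\in\textstyle\prod_lJ_{a,l}\Bigr\}\subseteq\mathbb F_q^h .$$

*Each $Y_a$ has exactly $u^h$ elements.* If $\mathbf j\ne\mathbf j'$, then $P_{a,\mathbf j}-P_{a,\mathbf j'}$ is a nonzero circulation. Its cycle rank is the number of indices $l$ with $j_l\ne j'_l$, which is at most $h$. So $c$ does not vanish on it.

*Any points $y_0\in Y_0,\dots,y_h\in Y_h$ are affinely independent.* Write $y_a=c(P_a)$ with $P_a$ a path matrix as above. Let $\mu_0,\dots,\mu_h$ sum to zero and not all be zero. Then $\sum_a\mu_aP_a$ is a nonzero circulation. It is supported on $h+1$ internally disjoint paths, whose union has cycle rank $h$. Hence $\sum_a\mu_ay_a\ne0$.

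It follows that for every nonzero affine function $\ell:\mathbb F_q^h\to\mathbb F_q$, at least one of the sets $Y_a$ contains no zero of $\ell$.

Choose $\ell$ uniformly among all $q^{h+1}$ affine functions. Its values at distinct points are uniform and pairwise independent. So the number of its zeros in $Y_a$ has mean $u^h/q$ and variance $u^h(q-1)/q^2$. By Chebyshev's inequality, this number is $0$ with probability at most $(q-1)/u^h$. A union bound gives
$$\frac{q-1}q\le\Pr[\ell\ne0]\le(h+1)\,\frac{q-1}{u^h}.$$
Therefore $q\ge u^h/(h+1)$. ∎

## 6. Proof of Theorem 3

We combine the recursive halving of [KLR] with syndrome compression of sparse vectors. By Lemma 5 with $p=2$, it suffices to give the stated number of $\mathbb F_2$-linear equations that force every binary circulation $f$ with $\beta(f)\le h$ to vanish.

We use the following consequence of the Vandermonde determinant.

> $(\dagger)$ Let $v$ be a vector over $\mathbb F_{2^b}$ of length at most $2^b$, with at most $w$ nonzero entries. Fix distinct elements $\alpha_l\in\mathbb F_{2^b}$. Then the equations $\sum_l\alpha_l^ev_l=0$ for $0\le e<w$ force $v=0$. They amount to $wb$ binary equations.

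Index the rows and columns by $\{0,1\}^s$. A *level-$t$ square* consists of the cells with a given $t$-bit row prefix and a given $t$-bit column prefix. Call $f$ *$t$-even* if its restriction to every level-$t$ square is a circulation. An $s$-even matrix is zero. Put $t_0=\lceil\log_2h\rceil\le s$.

**Forcing $f$ to be $t_0$-even.** Let $\pi(j)\in\mathbb F_2^{t_0}$ be the $t_0$-bit prefix of $j$. For each row $i$, impose $\sum_jf_{ij}\pi(j)=0$. The two entries of a row of degree $2$ then have the same column prefix.

Consider the vector $v$ with entries
$$v_{i,y}=\sum_{j:\,\pi(j)=y}f_{ij}.$$
It has length at most $n^2=2^{2s}$. All degrees are even, so $v$ is supported on rows of degree at least $4$. By (F2), its number of nonzero entries is at most
$$\sum_{i:\,\deg_f(i)\ge4}\deg_f(i)\le2\sum_{i:\,\deg_f(i)\ge4}(\deg_f(i)-2)\le4h .$$
By $(\dagger)$, a further $8hs$ binary equations force $v=0$.

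Do the same with rows and columns exchanged. In total, $2nt_0+16hs$ equations force $f$ to be $t_0$-even.

**Passing from $t$ to $t+1$.** Let $t_0\le t<s$, and suppose that $f$ is $t$-even. By (F1), $f$ is nonzero on at most $h$ of the $4^t$ level-$t$ squares.

For each level-$t$ square $B$, let $v_B\in\mathbb F_2^{2n/2^t}$ record the parity of the left half of each row of $B$ and of the top half of each column of $B$. Embed $v_B$ linearly in $\mathbb F_{2^b}$, where $b=2n/2^t+2t$. At most $h$ of the $v_B$ are nonzero, so by $(\dagger)$, $hb$ binary equations force all of them to vanish. Since $f$ is $t$-even, the right and bottom halves then have even parity too. So $f$ is $(t+1)$-even.

These steps use
$$\sum_{t=t_0}^{s-1}h\Bigl(\frac{2n}{2^t}+2t\Bigr)\le4n+hs^2$$
equations, which proves the stated inequality.

The MR property passes to subgrids. Rounding $n$ up to a power of two therefore gives $q(n,n,h)\le2^{O_h(n)}$ for all $n$. The matching bound $q(n,n,h)\ge2^{\Omega(n-\sqrt h)}$ is proved in the appendix of [BDG], using [KLR]. ∎

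## 7. Proof of Theorem 4

We run Behrend's construction in a totally real number field, and use a different real embedding for each ordering of the rows. Behrend's construction has also been combined with number fields by Yekhanin [Yek], for a different coding problem.

Fix a totally real field $K$ of degree $R\ge m!$, for example a suitable real cyclotomic field. Its real embeddings map $K$ densely into $\mathbb R^R$. So we can choose $\lambda_1,\dots,\lambda_m\in K$ such that every strict ordering of $[m]$ is the ordering of $\sigma(\lambda_1),\dots,\sigma(\lambda_m)$ for some embedding $\sigma$. After multiplying by a positive integer, we may assume that all $\lambda_i$ lie in the ring of integers $\mathcal O_K$.

Fix a $\mathbb Z$-basis of $\mathcal O_K$. Let $B(L)$ be the set of elements whose coordinates have absolute value at most $L$. Below, $C$ is a sufficiently large integer depending only on $m$.

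For $x\in B(L)^d$, the element $\sum_tx_t^2$ lies in $B(CdL^2)$. So it is constant on some set $X\subseteq B(L)^d$ with
$$|X|\ge L^{R(d-2)}/(3Cd)^R .$$
For every embedding $\sigma$, the set $\sigma(X)\subseteq\mathbb R^d$ lies on a sphere.

Label the cell $(i,x)$ by $\lambda_ix\in\mathcal O_K^d$. Consider a cycle through distinct rows $i_1,\dots,i_k$ and distinct columns $x^1,\dots,x^k$, where $k\ge2$. Its alternating sum is
$$\sum_{l=1}^k(\lambda_{i_{l+1}}-\lambda_{i_l})\,x^l,\qquad i_{k+1}=i_1 .$$
Choose $\sigma$ with $\sigma(\lambda_{i_1})<\dots<\sigma(\lambda_{i_k})$. If the sum were zero, then $\sigma(x^k)$ would be a convex combination, with positive weights, of $\sigma(x^1),\dots,\sigma(x^{k-1})$. These are distinct points of a sphere, so this is impossible.

Thus every cycle sum is a nonzero vector $y\in\mathbb Z^{Rd}$ with entries of absolute value at most $CL$. The additive map $y\mapsto\sum_ly_l(CL+1)^{l-1}$ sends such a vector to a nonzero integer of absolute value less than $A=(CL+1)^{Rd}$.

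Apply this map to the labels, and reduce modulo a prime $q\in[A,2A]$. Every cycle sum remains nonzero. A circulation of cycle rank $1$ is a scalar multiple of an alternating cycle, so the resulting code is MR for $h=1$.

Finally, take
$$d=\lceil\sqrt{\log n}\,\rceil+2,\qquad L=\Bigl\lceil\bigl(n(3Cd)^R\bigr)^{1/(R(d-2))}\Bigr\rceil .$$
Then $|X|\ge n$ and $L=2^{O_m(\sqrt{\log n})}$. Moreover,
$$q\le2(2CL)^{Rd}\le2(4C)^{Rd}L^{2R}(3Cd)^R\,n=n\,2^{O_m(\sqrt{\log n})}.\qquad∎$$
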